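\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ex}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the integrals of Hardy's function and of its cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, Hardy's function, saddle point,
exponential sums, heights of lattices}
\subjclass[2020]{11M06, 11L07}

\begin{document}

\begin{abstract}
Let $Z(t)$ be Hardy's function. We evaluate $\int_0^TZ(t)\dd t$ with an error
$O_\e(T^{7/44+\e})$, show that in mean square this error has the exact order
$T^{1/8}$, and prove that
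\[
\int_0^TZ^3(t)\dd t=O_\e(T^{5/6+\e}).
\]
\end{abstract}
\maketitle

Write the functional equation of the Riemann zeta-function as
$\zeta(s)=\chi(s)\zeta(1-s)$. Hardy's function
\[
Z(t)=\chi^{-1/2}(\hf+it)\zeta(\hf+it)=\ex^{i\theta(t)}\zeta(\hf+it)
\]
is real for real $t$, and for odd $k$ the integral
$F_k(T)=\int_0^TZ^k(t)\dd t$ measures the cancellation between its positive and
negative values. This note deals with $k=1$ and $k=3$.

Ivi\'c \cite{Iv04} proved that $F_1(T)\ll_\e T^{1/4+\e}$. Korolev \cite{Ko} and
Jutila \cite{Ju09} showed that $F_1(T)$ is both $O(T^{1/4})$ and
$\Omega_\pm(T^{1/4})$, and Jutila \cite{Ju11} obtained an asymptotic formula,
valid for all large $T$, with the error $O(T^{1/6}\log T)$ (see also
\cite{Ju17}, \cite{Ju19}). Its main term is a step function smoothed by the Airy
function, and we use it in the following form. Put
\[
P=\sqrt{T/(2\pi)},\qquad m=[2P],\qquad \kappa=(4\pi^2P)^{1/3},
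\]
and define $E(T)$ by
\begin{equation}\label{E}
F_1(T)=2\pi\sqrt P\,\Bigl(\sin\frac{\pi m}2+(-1)^{m(m+1)/2}
\int_{-\infty}^{\kappa(2P-m-1/2)}\Ai(x)\dd x\Bigr)+E(T).
\end{equation}
Our first result lowers the exponent $1/6$ to $7/44=0.15909\ldots$ and gives the
true size of $E(T)$ on average.

\begin{theorem}
We have
\begin{equation}\label{T1a}
E(T)=O_\e(T^{7/44+\e})
\end{equation}
and, as $T\to\infty$,
\begin{equation}\label{T1b}
\int_0^TE^2(t)\dd t\sim\frac{8\sqrt2}{5}\,T\Bigl(\frac T{2\pi}\Bigr)^{1/4}.
\end{equation}
In particular $E(T)=\Omega(T^{1/8})$.
\end{theorem}

For the cube, Ivi\'c asked whether $F_3(T)\ll T^c$ with some $c<1$, and
conjectured that $c=3/4+\e$ is admissible (see \cite{Iv16}). The question was
recently answered by J\"a\"asaari \cite{Ja}, with $c=1-1/800$. He also reports,
without presenting the proof, that an optimized form of his method gives
$c=15/16$.

\begin{theorem}
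We have
\begin{equation}\label{T2}
\int_0^TZ^3(t)\dd t=O_\e(T^{5/6+\e}).
\end{equation}
\end{theorem}

In what follows $e(x)=\ex^{2\pi ix}$. The positive constants $\e$ and $A$ may be
taken as small, respectively as large, as we please, and implied constants may
depend on them. As in \cite{Iv04}, the starting point is a smoothed approximate
functional equation. We need it with an error that is very small on average. Put
\[
a=\sqrt{t/(2\pi)},\qquad \varphi(a,x)=a^2\log\frac ax-\frac{a^2}2-\frac1{16}.
\]
If $\rho$ is a real smooth function on $\R$ which is bounded together with each
derivative and vanishes near $+\infty$, let
\[
D_\rho(t)=\sum_{n\ge1}n^{-1/2}\rho\Bigl(\log\frac na\Bigr)e(\varphi(a,n)).
\]

\begin{lemma}\label{afe}
We have $D_\rho(t)\ll t^{13/84+\e}$ and
$\int_T^{2T}|D_\rho|^4\dd t\ll T^{1+\e}$. If moreover $\rho=1$ near $-\infty$,
and $\rho^*(u)=1-\rho(-u)$, then
\[
\int_T^{2T}\bigl|Z-D_\rho-\overline{D_{\rho^*}}\bigr|^4\dd t\ll T^{-3+\e}.
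\]
\end{lemma}

{\bf Proof}. The transform $\hat\rho(s)=\int\rho(u)\ex^{su}\dd u$ decays rapidly
on vertical lines in $\Re s>0$, and
\begin{equation}\label{mellin}
D_\rho(t)=\frac{e(\varphi(a,1))}{2\pi i}
\int_{(1)}\hat\rho(s)a^s\zeta(\hf+it+s)\dd s.
\end{equation}
Move the contour to $\Re s=\e$. The pole of $\zeta$ contributes $O(t^{-A})$. The
first two assertions now follow from Bourgain's bound
$\zeta(\hf+it)\ll t^{13/84+\e}$ \cite{Bo} and from the classical fourth moment
bound, both of which persist to the right of the critical line.

For the last assertion we may replace $e(\varphi(a,1))$ in \eqref{mellin} by
$\ex^{i\theta(t)}$, since this changes $D_\rho$ by $O(|D_\rho|/t)$. Now
$\hat\rho(s)=R(s)/s$ and $\widehat{\rho^*}(s)=R(-s)/s$, where
$R(s)=-\int\rho'(u)\ex^{su}\dd u$ is entire, decays rapidly in vertical strips,
and has $R(0)=1$. Moving both contours to $\Re s=0$, with half residues at $s=0$,
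we find that $D_\rho+\overline{D_{\rho^*}}$ becomes
\[
Z(t)+\frac1\pi\int_{-\infty}^\infty Z(t+v)
\sin\bigl(\theta(t)+v\log a-\theta(t+v)\bigr)R(iv)\frac{\dd v}v+O(t^{-A}).
\]
By Stirling's formula the sine is $\ll|v|(1+|v|)/t$, and the fourth moment bound
completes the proof.

\medskip
{\bf Proof of Theorem 1}. Let $\psi$ be real, smooth and even, supported in
$[-\hf,\hf]$ and equal to $1$ near $0$. Put $\psi_1(u)=1-\psi(u)$ for $u<0$,
$\psi_1(u)=0$ for $u\ge0$, and $\psi_2(u)=\psi_1(u)/u$. The function
$\rho=\psi_1+\hf\psi$ satisfies $\rho^*=\rho$, so Lemma \ref{afe} gives
\[
F_1(T)=\Re\int_{2\pi}^T(2D_{\psi_1}+D_\psi)\dd t+O(T^\e).
\]
The $t$-derivative of $2\pi\varphi(a,n)$ is $\log(a/n)$. Two integrations by
parts therefore show that the integral of the $n$-th term of $D_{\psi_1}$ is the
$n$-th term of $iD_{\psi_2}(T)$, with an error $O(n^{-5/2})$. Hence
\begin{equation}\label{split}
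F_1(T)=\Re\int_1^P4\pi aD_\psi\dd a-2\Im D_{\psi_2}(T)+O(T^\e).
\end{equation}

Multiply the $n$-th term of $D_\psi$ by $e((n-n^2)/2)=1$, apply Poisson
summation, and write the variable of integration as $a\ex^u$. This gives
\[
4\pi aD_\psi=\sum_{\nu\in\Z+1/2}z_\nu(a),\qquad
z_\nu(a)=4\pi a^{3/2}\int\psi(u)\ex^{u/2}e(\Phi)\dd u,
\]
where
\[
\Phi=\nu a\ex^u-a^2(u+\hf+\hf\ex^{2u})-\tfrac1{16},\qquad
\Phi_u=a\ex^u(\nu-2a\cosh u).
\]
We write
\[
I_\nu(x)=\int_1^xz_\nu(a)\dd a,\qquad j=\nu-2a,\qquad
\epsilon_\nu=e(\tfrac14\nu^2-\tfrac1{16}),
\]
so that $\epsilon_{l+1/2}=(-1)^{l(l+1)/2}$. Unless $\nu/3\le a\le\nu$, repeated
integration by parts gives $z_\nu(a)\ll(a+|\nu|)^{-A}$.

Suppose that $\nu/3\le a\le\nu$. If $U$ exceeds a suitable constant multiple of
$\sqrt{|j|/a}$, then for $|u|\asymp U$ we have $|\Phi_u|\gg a^2U^2$ and
$\partial_u^k\Phi\ll a^2U^{3-k}$ $(k\ge1)$. A smooth dyadic piece $|u|\asymp U$
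thus contributes
\begin{equation}\label{tail}
\ll a^{3/2}U(a^2U^3)^{-A}
\end{equation}
to $z_\nu(a)$. Let $\lambda=(a|j|^3)^{1/2}\ge1$. In the remaining range
$u\ll\sqrt{|j|/a}$, rescaled to length $\asymp1$, the phase is a constant plus
$\lambda$ times a function with bounded derivatives. For $j<0$ the first
derivative of this function is bounded away from zero, whence
\begin{equation}\label{neg}
z_\nu(a)\ll a|j|^{1/2}\lambda^{-A}\qquad(j<0).
\end{equation}
For $j>0$ there are two saddle points $\pm u_0$, uniformly non-degenerate after
the rescaling, where $\cosh u_0=\nu/(2a)$ and $u_0\asymp\sqrt{j/a}$. At these
points
\[
\Phi=\tfrac14\nu^2-\tfrac1{16}\pm f,\qquad
\Phi_{uu}=\mp2a^2\ex^{\pm u_0}\sinh u_0,
\]
with
\begin{equation}\label{f}
f=f(a,\nu)=a^2(\hf\sinh2u_0-u_0),\quad f_a=-2au_0,\quad
f_\nu=\hf\sqrt{\nu^2-4a^2}.
\end{equation}
The saddle point expansion with two terms \cite[Theorem 7.7.5]{Ho} yields
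\[
z_\nu(a)=\epsilon_\nu\sum_\pm
\Bigl(\frac{4\pi\sqrt a\,\psi(u_0)}{\sqrt{2\sinh u_0}}
+\frac{c_\pm(u_0)}{a^{3/2}u_0^{7/2}}\Bigr)e\bigl(\pm(f-\tfrac18)\bigr)
+O(a^{-1/4}j^{-13/4}),
\]
where $c_\pm$ are fixed smooth functions vanishing for $u_0\ge\hf$. We integrate
this in $a$, starting from $\nu/3$, where the amplitudes vanish. Differentiating
an amplitude costs a factor $O(1/j)$, and $j|f_a|\asymp\lambda$. Integrating the
leading term by parts twice and the second term once, we obtain for
$j\ge a^{-1/3}$
\begin{equation}\label{pos}
I_\nu(a)=\epsilon_\nu B(a,\nu)\cos\bigl(2\pi f(a,\nu)+\tfrac\pi4\bigr)
+O(a^{-1/4}j^{-9/4}),
\end{equation}
where
\begin{equation}\label{B}
B(a,\nu)=\frac{\sqrt2\,\psi(u_0)}{u_0\sqrt{a\sinh u_0}}
=\sqrt2\,a^{1/4}j^{-3/4}\bigl(1+O(j/a)\bigr).
\end{equation}

The complete integral $I_\nu(\infty)$ is a double integral, which may be
restricted smoothly to $a\asymp\nu$. Its only saddle point is $(a,u)=(\nu/2,0)$,
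where the Hessian of $\Phi$ has determinant $-\nu^2$ and signature $0$. In the
variables $(a/\nu,u)$ the large parameter is $\nu^2$, so that
\[
I_\nu(\infty)=2\pi\epsilon_\nu\sqrt{\nu/2}+O(\nu^{-3/2})\qquad(\nu>0).
\]
Since $\sum_{0<\nu<l}\epsilon_\nu=\sin(\pi l/2)$ for integers $l\ge0$, partial
summation and \eqref{neg} give
\begin{equation}\label{steps}
\sum_{\nu<m}I_\nu(P)=2\pi\sqrt P\sin\frac{\pi m}2+O(1).
\end{equation}

Next let $\nu=m+\hf$. We claim that for $|j|\le\hf$, in which case $a=P+O(1)$,
\begin{equation}\label{airy}
I_\nu(a)=2\pi\epsilon_\nu\sqrt P\int_{-\infty}^{-\kappa j}\Ai(x)\dd x
+O(P^{11/46}).
\end{equation}
Put $\eta=P^{-5/23}$, so that $P^{-1/4}\eta^{-9/4}=P\eta^{7/2}=P^{11/46}$. For
$j\ge\eta$ we have $f=\frac23P^{1/2}j^{3/2}+O(P^{-1/2})$, and \eqref{airy}
follows on comparing \eqref{pos} with the classical formula
\[
\int_{-\infty}^{-y}\Ai(x)\dd x=\pi^{-1/2}y^{-3/4}
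\cos\bigl(\tfrac23y^{3/2}+\tfrac\pi4\bigr)+O(y^{-9/4})\qquad(y\ge1).
\]
For $|j|\le\eta$ we may, by \eqref{tail}, restrict $z_\nu(a)$ smoothly to
$u\ll\sqrt{\eta/P}$ at a cost $O(P^{-A})$. The same is true of the integral
$\int e(Pju-\frac13P^2u^3)\dd u=(\kappa/P)\Ai(-\kappa j)$. In that range
$\psi(u)\ex^{u/2}=1+O(\eta^2)$ and
\[
\Phi=\tfrac14\nu^2-\tfrac1{16}+Pju-\tfrac13P^2u^3+O(\eta^2).
\]
Hence $z_\nu(a)=4\pi\epsilon_\nu\sqrt P\,\kappa\Ai(-\kappa j)+O(P\eta^{5/2})$,
and integration extends \eqref{airy} to $|j|\le\eta$. For $j\le-\eta$ both
$z_\nu(a)$ and $\Ai(-\kappa j)$ are $O(P^{-A})$. This proves \eqref{airy}.

From \eqref{split}, \eqref{pos}, \eqref{steps} and \eqref{airy} we conclude that
\begin{equation}\label{Eformula}
E(T)=\Sigma(P)-2\Im D_{\psi_2}(T)+O(T^{11/92}),
\end{equation}
where
\[
\Sigma(P)=\sum_{m+1<\nu\le3P}\epsilon_\nu B(P,\nu)
\cos\bigl(2\pi f(P,\nu)+\tfrac\pi4\bigr).
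\]
This is a smoothed relative of Jutila's formula of Atkinson type \cite{Ju09}.

To bound $\Sigma(P)$ we use two known estimates. Let $g$ be real and smooth on an
interval of length $\asymp J$, with $g^{(k)}\ll_kYJ^{-k}$ for $k\ge2$ and
$|g^{(k)}|\asymp YJ^{-k}$ for $k=2,3,4$. Then, summing over that interval,
\begin{equation}\label{sums}
\sum_ne(g(n))\ll
\begin{cases}
J^{1+\e}(YJ^{-4})^{1/13}&\text{if }Y\gg J^{19/8},\\
J^{1/2}Y^{13/84+\e}&\text{if }J^2\ll Y\ll J^{42/17}.
\end{cases}
\end{equation}
The first bound is the fourth derivative test of Robert and Sargos \cite{RS}, and
the second is Bourgain's \cite[Theorem 4]{Bo}.

Split $\Sigma(P)$ into smooth dyadic pieces $j=\nu-2P\asymp J$, where
$1\ll J\ll P$, and into classes of $\nu$ modulo $4$, on which $\epsilon_\nu$ is
constant. The weight, of size $P^{1/4}J^{-3/4}$, is removed by Fourier inversion,
which only adds a linear term to the phase. With $Q=\nu^2-4P^2\asymp PJ$, the
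second, third and fourth $\nu$-derivatives of $f$ are
\[
\hf\nu Q^{-1/2},\qquad-2P^2Q^{-3/2},\qquad6P^2\nu Q^{-5/2}.
\]
So \eqref{sums} applies with $Y=P^{1/2}J^{3/2}$. A piece is
$\ll P^{15/52+\e}J^{3/52}$ if $J\le P^{17/33}$, and
$\ll P^{55/168+\e}J^{-1/56}$ if $J\ge P^{17/33}$. In both cases it is
$\ll P^{7/22+\e}$. As $11/92<13/84<7/44$, the bound \eqref{T1a} follows from
\eqref{Eformula} and Lemma \ref{afe}.

For \eqref{T1b} we integrate $\Sigma^2(P)$ over $m/2\le P<(m+1)/2$. Let $\nu,\nu'$
correspond to $j,j'$. By \eqref{f}, the $P$-derivative of
$f(P,\nu)\pm f(P,\nu')$ has the order $\sqrt P\,|\sqrt j\pm\sqrt{j'}|$, and the
second derivative is at most of this order. Also $B$ and $\partial B/\partial P$
are $\ll P^{1/4}j^{-3/4}$. After one integration by parts the oscillating terms
therefore contribute
\[
\ll1+\sum_{j\ne j'}(jj')^{-3/4}\bigl|\sqrt j-\sqrt{j'}\bigr|^{-1}\ll\log^2m .
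\]
By \eqref{B}, the remaining terms contribute
\[
\frac12\sum_\nu\int_{m/2}^{(m+1)/2}B^2\dd P
=\frac12\sqrt{\frac m2}\int_{1/2}^\infty j^{-3/2}\dd j+O(1)=\sqrt m+O(1).
\]
Thus the mean value of $\Sigma^2$ over our interval is asymptotic to
$2\sqrt{2P}$. Summation over $m$ gives \eqref{T1b} with $\Sigma$ in place of $E$.
The squares of the other terms in \eqref{Eformula} have integral
$O(T^{1+11/46})=o(T^{5/4})$ by Lemma \ref{afe}, and Theorem 1 follows by the
Cauchy--Schwarz inequality.

\medskip
{\bf Proof of Theorem 2}. We first reduce \eqref{T2} to an exponential sum. Its
phase also arises in the treatment of unbalanced ranges in \cite{Ja}. For
$\mathbf n=(n_1,n_2,n_3)$ write $w=n_2n_3/n_1$.

\begin{lemma}\label{main}
Let $1\le X_1,X_2,X_3\ll P$ and $X_2X_3\asymp PX_1$. Let $W$ be smooth and
supported in $[\hf,2]^3$, with derivatives of each order $k\ge0$ of size
$O_k(1)$. Then, for real $\xi$,
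\[
S:=\sum_{\mathbf n}W\Bigl(\frac{n_1}{X_1},\frac{n_2}{X_2},\frac{n_3}{X_3}\Bigr)
e(\hf w^2+\xi w)\ll(1+|\xi|)^2X_1P^{7/6+\e}.
\]
\end{lemma}

Assume this for the moment. Choose $\rho=\rho^*$ vanishing for $u\ge1$, and put
$\sigma(u)=\rho(u+3)$. By Lemma \ref{afe} and H\"older's inequality,
\[
\int_T^{2T}Z^3\dd t
=2\Re\int_T^{2T}D_\rho\bigl(D_\sigma+\overline{D_{\sigma^*}}\bigr)^2\dd t
+O(T^\e).
\]
All variables of summation are $\ll P$. In $D_\rho D_\sigma^2$ the phases have
derivative $\log(a^3/(n_1n_2n_3))\ge3$, so this product contributes $O(P^{3/2})$
by the first derivative test. Up to conjugation, the other two products have the
form
\[
\sum_{\mathbf n}(n_1n_2n_3)^{-1/2}b_{\mathbf n}(a)e(\varphi(a,w)),\qquad
b_{\mathbf n}(a)=\prod_{i=1}^3\rho_i\Bigl(\log\frac{n_i}a\Bigr),
\]
with $\rho_i\in\{\rho,\sigma,\sigma^*\}$. The saddle point is $a=w$. The saddle
point lemma \cite[Lemma III.2]{KV} (formula (8) of \cite{Iv04}) gives, for
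$P\le w\le\sqrt2P$,
\begin{multline*}
\int_T^{2T}b_{\mathbf n}(a)e(\varphi(a,w))\dd t
=\sqrt8\,\pi w\,b_{\mathbf n}(w)e(\tfrac1{16}-\hf w^2)\\
+O\Bigl(1+\sum_{P'\in\{P,\sqrt2P\}}\min\bigl(P,|\log(w/P')|^{-1}\bigr)\Bigr).
\end{multline*}
For other $w$ the same holds without the main term, by the first and second
derivative tests. On writing $l=n_2n_3$, the total error is seen to be
\[
\ll P^{3/2}+P^\e\sum_{P'}\sum_{n_1\ll P}\frac1{n_1\sqrt P}\sum_{l\asymp Pn_1}
\min\Bigl(P,\frac{Pn_1}{|l-P'n_1|}\Bigr)\ll P^{3/2+\e}.
\]
Within the same error we may replace the indicator function of $[P,\sqrt2P]$ by
its convolution with a fixed smooth bump function of integral $1$. The Fourier
transform of this convolution is $\ll\min(P,|\xi|^{-1})(1+|\xi|)^{-A}$. A smooth
dyadic partition and Fourier inversion now lead to the conjugates of the sums in
Lemma \ref{main}, for $O(\log^3P)$ triples $(X_1,X_2,X_3)$, multiplied by
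$P(X_1X_2X_3)^{-1/2}\asymp\sqrt P/X_1$. Hence
$\int_T^{2T}Z^3\dd t\ll P^{5/3+\e}$, which gives \eqref{T2}.

\medskip
It remains to prove Lemma \ref{main}. We may suppose that $X_2X_3=PX_1$ and
$X_2\le X_3$. If $X_1\le P^{1/3}$, then $X_3\ge X_1^2$. The phase is a quadratic
polynomial in $n_3$, and its leading coefficient $n_2^2/(2n_1^2)$ has reduced
denominator $\asymp n_1^2/(n_1,n_2)^2\ll X_3$. By Weyl's inequality the sum over
$n_3$ is $\ll X_3^{1+\e}(n_1,n_2)/n_1$. Thus $S\ll X_2X_3P^\e=X_1P^{1+\e}$, which
is enough. From now on we put $H=P^{1/3}$, $Y_i=P/X_i$, and assume that $X_1>H$.
Then
\begin{equation}\label{Y}
1\ll Y_3\le Y_2,\qquad Y_1=Y_2Y_3\le H^2.
\end{equation}

Since $w^2$ is homogeneous of degree two, it is close to a quadratic form on the
whole length of a thin tube around a ray. We shall cut $S$ into such tubes, bound
each piece by a count of lattice points in $\R^6$, and show that this count is
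small on average. The use of lattice heights to bound quadratic exponential sums
is well known (see e.g.\ \cite{BGHM}).

For $\omega=(\omega_2,\omega_3)\in\R^2$ put $\omega_1=\omega_2+\omega_3$. Let
$\mathcal B_R$ be the square of side $2R$ centred at $(\log Y_2,\log Y_3)$. For
$\mathbf n,\mathbf l\in\Z^3$ put $u_i=\ex^{\omega_i}n_i$,
$k_i=\ex^{-\omega_i}l_i$, and
\begin{equation}\label{coord}
\begin{aligned}
r&=u_2+u_3-u_1,&p&=u_1-u_3,&q&=u_1-u_2,\\
r^*&=k_1+k_2+k_3-r,&p^*&=k_1+k_2-q,&q^*&=k_1+k_3-p.
\end{aligned}
\end{equation}
We give the coordinates $(r,p,q,p^*,q^*,r^*)$ the \emph{weights}
$(-3,-1,-1,1,1,3)$, and let $g_h$ multiply a coordinate of weight $\ell$ by
$h^\ell$. As $(\mathbf n,\mathbf l)$ runs over $\Z^6$, the vectors
$g_h(r,p,q,p^*,q^*,r^*)$ form a lattice $\Lambda(h,\omega)$ of covolume $1$.

For any lattice $\Lambda$ let $\N(\Lambda)$ be the number of its points with all
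coordinates in $[-1,1]$. By taking differences one sees that a set of diameter
$O(1)$ contains $O(\N(\Lambda))$ points of $\Lambda$. We abbreviate
$\N(\Lambda(h,\omega))$ to $\N(h,\omega)$. Its order of magnitude is unchanged if
$h$ is multiplied by a factor $\asymp1$.

Let $\beta$ be a smooth bump function on $\R^2$ of integral $1$, and let
$S_\omega$ be the sum $S$ with the extra factor
\[
\beta\Bigl(H^2\log\frac{u_1}{u_3},\,H^2\log\frac{u_1}{u_2}\Bigr).
\]
As $u_1/u_3=\ex^{\omega_2}n_1/n_3$ and $u_1/u_2=\ex^{\omega_3}n_1/n_2$, we have
$S=H^4\int_{\mathcal B_R}S_\omega\dd\omega$ for a constant $R$. In $S_\omega$ we
have $r\asymp u_i\asymp H^3$ and $p,q\ll H$. Moreover
\[
w=\frac{u_2u_3}{u_1}=r+\frac{pq}{u_1},\qquad
\frac{w^2}2=\frac{r^2}2+pq-\frac{pq(p+q)}{u_1}+\frac{p^2q^2}{2u_1^2},
\]
where $u_1=r+p+q$. The terms with $pq$ in the numerator and a power of $u_1$ in
the denominator are bounded, with all derivatives, as functions of
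$\gamma=(r/H^3,p/H,q/H)$. So are the factors $W$ and $\beta$. Therefore
\[
S_\omega=\sum_\gamma V(\gamma)e(\hf r^2+pq+\xi r),
\]
where $V$ has bounded support, its derivatives of order $k$ are
$\ll(1+|\xi|)^k$, and $\gamma$ runs over a lattice of covolume
$\asymp Y_1Y_2Y_3H^{-5}=H^4/(X_1X_2X_3)$.

Open $|S_\omega|^2$, writing the two variables as $\gamma'+\gamma$ and $\gamma'$.
The part of the phase that depends on $\gamma'$ is $rr'+qp'+pq'$. Apply Poisson
summation in $\mathbf n'$, with dual variable $\mathbf l$. Since
\[
\mathbf l\cdot\mathbf n'=(k_1+k_2+k_3)r'+(k_1+k_2)p'+(k_1+k_3)q',
\]
the Fourier transform of $V(\gamma'+\gamma)\overline{V(\gamma')}$ is evaluated at
$\gamma^*=(H^3r^*,Hp^*,Hq^*)$. It vanishes unless $\gamma\ll1$, and it is
$\ll(1+|\xi|)^4(1+|\gamma^*|)^{-4}$. Summing over unit cubes in $\R^6$, we get
\[
|S_\omega|^2\ll(1+|\xi|)^4X_1X_2X_3H^{-4}\N(H,\omega).
\]
Now $H^2(X_1X_2X_3)^{1/2}=X_1P^{7/6}$, so Lemma \ref{main} will follow from
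\begin{equation}\label{goal}
\int_{\mathcal B_R}\N(H,\omega)^{1/2}\dd\omega\ll P^\e.
\end{equation}

We shall prove the analogue of \eqref{goal} for a certain $h\ll H$ by direct
counting, and then increase $h$ to $H$. Let $d(\Delta)$ denote the covolume of a
lattice $\Delta$ in its span. Let $\alpha_i(\Lambda)$ be the maximum of
$1/d(\Delta)$ over the sublattices $\Delta\subset\Lambda$ of rank $i$, with
$\alpha_0=1$. By the theorems of Minkowski and Mahler on successive minima,
\begin{equation}\label{gon}
\N(\Lambda)\asymp\max_i\alpha_i(\Lambda),\qquad
\N(\Lambda^*)\asymp d(\Lambda)\N(\Lambda),
\end{equation}
where $\Lambda^*$ is the dual lattice.

\begin{lemma}\label{start}
Under \eqref{Y} there is an $h$ with $1\ll h\ll H$ such that, for every fixed
$R$, we have $\int_{\mathcal B_R}\N(h,\omega)^{1/2}\dd\omega\ll1$.
\end{lemma}

{\bf Proof}. Suppose first that $Y_3\ge Y_1^{2/5}$, and take $h=Y_1^{2/5}$. The
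vectors $(r/h^3,p/h,q/h)$ form a lattice $\Gamma$ of covolume
$\asymp Y_1^2/h^5=1$. The points of $\Lambda(h,\omega)$ with $\mathbf n=0$ form a
copy of $\Gamma^*$. Hence
$\N(h,\omega)\ll\N(\Gamma)\N(\Gamma^*)\ll\N(\Gamma)^2$. As each $Y_i\gg h$, only
$O(1)$ of the points counted by $\N(\Gamma)$ have $|u_1|\le2h$. If
$U<|u_1|\le2U$ with $2h\le U\ll h^3$, then all $|u_i|\asymp U$. This leaves
$O(U^3/Y_1^2)$ possible triples $\mathbf n$, and for each of them the conditions
$|p|,|q|\le h$ confine $\omega$ to a set of measure $O(h^2/U^2)$. Summing over
dyadic $U$ gives $\int_{\mathcal B_R}\N(\Gamma)\dd\omega\ll1+h^5/Y_1^2\ll1$.

Now suppose that $Y_3<Y_1^{2/5}$, and take $h=(Y_1Y_2)^{1/4}\ll Y_1^{1/2}$. Then
\[
Q:=Y_2/h=h^3/Y_1\gg1,\qquad Q':=h/Y_3\ge1.
\]
Let $M(Q,\vartheta)$ be the value of $\N$ for the planar lattice
$\{(x/Q,\,Q(x\vartheta-y)):x,y\in\Z\}$. A point counted by $\N(h,\omega)$ has
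$u_1\ll h^3$ and $u_1-u_2\ll h$, that is,
\[
n_1\ll Q,\qquad\ex^{\omega_3}n_1-n_2\ll1/Q.
\]
The difference of two such points with the same $n_1,n_2$ has $u_3=-p\ll h$ and
$k_3-u_3=r^*-p^*\ll1/h$, that is,
\[
n_3\ll Q',\qquad\ex^{2\omega_3}n_3-l_3\ll1/Q'.
\]
The difference of two such points with the same $\mathbf n$ and $l_3$ has
$k_1\ll1/h$ and $k_1+k_2\ll h^{-3}$, whence
\[
l_2\ll Q,\qquad\ex^{\omega_3}l_2+l_1\ll1/Q.
\]
Thus $\N(h,\omega)\ll M(Q,\ex^{\omega_3})^2M(Q',\ex^{2\omega_3})$, and
\[
\N(h,\omega)^{1/2}\ll M(Q,\ex^{\omega_3})^{3/2}+M(Q',\ex^{2\omega_3})^{3/2}.
\]
Since $M$ has period $1$ in $\vartheta$ and $Y_3\gg1$, it suffices to show that
$\int_0^1M(Q,\vartheta)^{3/2}\dd\vartheta\ll1$ for $Q\ge1$. By \eqref{gon},
$M\ll1/\delta$ unless the planar lattice has a non-zero vector shorter than
$\delta$. For $\delta<1$ this requires $x\vartheta$ to lie within $\delta/Q$ of
an integer for some $1\le x\le\delta Q$, which happens on a set of measure at
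most $2\delta^2$. The lemma follows.

\medskip
To increase $h$ we need the effect of a shift of $\omega$. Replacing $\omega$ by
$\omega+z$, where $z=(x,y)$, acts on the coordinates \eqref{coord} by a matrix
$\exp G_z$. Differentiation shows that $G_z$ is given by
\begin{align*}
\dot r&=-yp-xq,\qquad \dot p=xr+(x+y)p+xq,\qquad \dot q=yr+yp+(x+y)q,\\
\dot p^*&=-2yp-2(x+y)q-(x+y)p^*-yq^*+yr^*,\\
\dot q^*&=-2(x+y)p-2xq-xp^*-(x+y)q^*+xr^*,\qquad \dot r^*=-xp^*-yq^*.
\end{align*}
The important feature is that no entry raises the weight by more than $2$. So for
bounded $z$ and $h\ge1$ we have $h^{-2}g_hG_zg_h^{-1}=L_z+O(h^{-2})$, where $L_z$
sends $(r,p,q,p^*,q^*,r^*)$ to
\[
\bigl(0,\ xr,\ yr,\ -2yp-2(x+y)q,\ -2(x+y)p-2xq,\ -xp^*-yq^*\bigr).
\]
The $L_z$ commute with each other, because the $G_z$ do, and
\begin{equation}\label{shift}
\Lambda(\tau h,\omega+h^{-2}z)
=g_\tau\exp\bigl(L_z+O(h^{-2})\bigr)\Lambda(h,\omega).
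\end{equation}

\begin{lemma}\label{local}
Let $0<s<\hf$. There is a $C=C(s)\ge1$ such that, for $1\le i\le5$, all non-zero
$v\in\bigwedge^i\R^6$ and all $\tau\ge1$,
\[
\int_{[0,1]^2}|g_\tau\exp(L_z)v|^{-s}\dd z\le C|v|^{-s}.
\]
\end{lemma}

{\bf Proof}. On the exterior powers weights add, and $L_z$ acts as a derivation.
Let $L=L_{(1,1)}$, and let $\mathbf e_1,\dots,\mathbf e_6$ be the standard basis.
We have $L^3\mathbf e_1=12\mathbf e_6$,
$L(\mathbf e_2-\mathbf e_3)=2(\mathbf e_4-\mathbf e_5)$ and
$L^2(\mathbf e_2-\mathbf e_3)=0$. So $\R^6$, with its weights, is the sum of the
irreducible representations of $\mathfrak{sl}_2$ of dimensions $4$ and $2$, and
$L$ is the raising operator. Consequently, in every exterior power,
\begin{equation}\label{sl2}
L^\ell\text{ is injective on the vectors of weight }-\ell\qquad(\ell\ge1).
\end{equation}

Let $\Pi$ be the projection onto the weights $\ge0$, and put
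$R_v(z)=\Pi\exp(L_z)v$. This is a polynomial in $z$ of bounded degree, and
$|g_\tau\exp(L_z)v|\ge|R_v(z)|$. A translation of $z$ amounts to a change of $v$.
By homogeneity and compactness it is therefore enough to find, for each
$v_0\ne0$, a disc $\mathcal U$ about $z=0$ such that
\begin{equation}\label{sub}
\operatorname{meas}\{z\in\mathcal U:|R_v(z)|<\delta\}\ll\delta^{1/2}
\end{equation}
uniformly for $\delta>0$ and $v$ near $v_0$.

Let $\partial=\partial_x+\partial_y$. Suppose that $|\partial^kR_v|\ge c$ on a
chord of $\mathcal U$ parallel to $(1,1)$, for some $k\le2$. Then the part of the
chord where $|R_v|<\delta$ has length $O((\delta/c)^{1/2})$. Indeed, the chord
splits into $O(1)$ intervals, on each of which one coordinate of $\partial^kR_v$
is $\gg c$ in absolute value, and on each of them the mean value theorem applies.

If $v_0$ has a non-zero component of weight $\ge-4$, then \eqref{sl2} shows that
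$\partial^kR_{v_0}(0)=\Pi L^kv_0\ne0$ for some $k\le2$, and \eqref{sub} follows
by continuity. Otherwise $i=3$ and $v_0$ is a multiple of
$\mathbf e_1\wedge\mathbf e_2\wedge\mathbf e_3$, which has weight $-5$. For
$z\ne0$ we have $L_z\mathbf e_2\ne0$, so $L_zv_0$ is a non-zero vector of weight
$-3$. The differential of $\partial^2R_{v_0}$ at $0$ is $z\mapsto L^2L_zv_0$, and
by \eqref{sl2} it is injective. Hence on a small closed disc $\mathcal U$, and for
$v$ near $v_0$,
\[
|\partial^2R_v(z)-\partial^2R_v(z')|\gg|z-z'|.
\]
If $|\partial^2R_v|$ takes its minimum on $\mathcal U$ at $z_v$, it follows that
$|\partial^2R_v(z)|\gg|z-z_v|$. The chord on the line at distance $c$ from $z_v$
thus contributes a length $O((\delta/c)^{1/2})$. Integration over $c$ gives
\eqref{sub}, and the lemma is proved.

\medskip
We pass from vectors to lattices by the device of Eskin, Margulis and Mozes
\cite[\S5]{EMM}. Fix $s<\hf$ and $\tau\ge2$, and write $g=g_\tau\exp(L_z)$ for
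$z\in[0,1]^2$. Let $K=K(\tau)\ge1$ bound the norms of all these $g^{\pm1}$ on all
exterior powers. For lattices $\Lambda\subset\R^6$ of covolume $1$ put
\[
\Psi(\Lambda)=\sum_{i=0}^6\delta^{i(6-i)}\alpha_i(\Lambda)^s,\qquad
\delta=K^{-2s}.
\]
Then $\Psi\asymp_\tau\N^s$ by \eqref{gon}. We claim that
\begin{equation}\label{marg}
\int_{[0,1]^2}\Psi(g\Lambda)\dd z\le(C+5)\Psi(\Lambda).
\end{equation}
The terms $i=0,6$ are constant. Let $1\le i\le5$ and
$\alpha_i(\Lambda)=1/d(\Delta)$. If every other primitive sublattice $\Delta'$ of
rank $i$ has $d(\Delta')\ge K^2d(\Delta)$, then
$\alpha_i(g\Lambda)=1/d(g\Delta)$ for all $z$, and Lemma \ref{local} gives
$\int\alpha_i(g\Lambda)^s\dd z\le C\alpha_i(\Lambda)^s$. If some $\Delta'$ has
$d(\Delta')<K^2d(\Delta)$, we use the inequality
\[
d(\Delta\cap\Delta')\,d(\Delta+\Delta')\le d(\Delta)\,d(\Delta')
\]
(see \cite[\S5]{EMM}). It gives
$\alpha_i(\Lambda)^2\le K^2\alpha_{i-j}(\Lambda)\alpha_{i+j}(\Lambda)$ for some
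$j\ge1$. As $\alpha_i(g\Lambda)\le K\alpha_i(\Lambda)$, we then have
\[
\delta^{i(6-i)}\alpha_i(g\Lambda)^s\le K^{2s}\delta^{j^2}\Psi(\Lambda)
\le\Psi(\Lambda)
\]
for all $z$. Summation over $i$ proves \eqref{marg}.

Let $J(h,R)=\int_{\mathcal B_R}\Psi(\Lambda(h,\omega))\dd\omega$. If $h\ge h_*$,
for a suitable $h_*=h_*(\tau)\ge1$, then \eqref{shift} shows that
\[
\Psi\bigl(\Lambda(\tau h,\omega+h^{-2}z)\bigr)\le2\Psi(g\Lambda(h,\omega)).
\]
Integrate this over $\omega\in\mathcal B_{R+h^{-2}}$ and $z\in[0,1]^2$. By
\eqref{marg},
\[
J(\tau h,R)\le2(C+5)\,J(h,R+h^{-2}).
\]
We start from the $h$ of Lemma \ref{start}, multiplied by a constant so as to
exceed $h_*$. After at most $\log H/\log\tau$ steps we reach a value
$\asymp_\tau H$, and the increments of $R$ add up to less than $2$. Since
$\N^s\le\N^{1/2}$, Lemma \ref{start} yields
\[
\int_{\mathcal B_R}\N(H,\omega)^s\dd\omega\ll_{s,\tau}H^{\log(2C+10)/\log\tau}.
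\]
As $C$ does not depend on $\tau$, the exponent can be made arbitrarily small.
Finally $\N(H,\omega)\ll P^{O(1)}$ trivially, and taking $s$ close to $\hf$ we
obtain \eqref{goal}. This proves Lemma \ref{main}, and with it Theorem 2.

\medskip
Neither \eqref{T1a} nor \eqref{T2} is likely to be best possible. In view of
\eqref{T1b} one may expect that $E(T)\ll_\e T^{1/8+\e}$, but this lies deep. Let
$\mu$ be the infimum of the exponents $c$ with $\zeta(\hf+it)\ll t^c$, and
suppose that $E(T)\ll T^b$, so that $b\ge1/8$. The main term in \eqref{E} varies
by $O(T^{1/8})$ on intervals of length $1$, and $Z'(t)\ll t^{\mu+\e}$ by Cauchy's
formula. Integrating $Z$ over $[T,T+T^{-2\e}]$, we get
$Z(T)\ll T^{b+2\e}+T^{\mu-\e}$, whence $\mu\le b$. Thus any exponent below
$13/84=0.15476\ldots$ in \eqref{T1a} would improve Bourgain's bound for
$\zeta(\hf+it)$.

Ivi\'c's conjecture $F_3(T)\ll_\e T^{3/4+\e}$ also remains open. When all
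$X_i\asymp P$, a sum $S_\omega$ typically has about $P^{5/3}$ terms, and
\eqref{goal} already gives square root cancellation in it on average. Can a
further factor $P^{1/6}$ be saved from cancellation between different tubes? Such
a saving in Lemma \ref{main} would prove the conjecture, since the other error
terms above are $O(T^{3/4+\e})$.

\end{document}
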